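\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb R_+}
\newcommand{\m}{{\sf m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Kopt}{{\sf K}_{\rm opt}}
\newcommand{\Kdec}{{\sf K}_{\rm dec}}

\subjclass[2020]{46E35, 26D15, 53C23}
\keywords{Gagliardo--Nirenberg--Sobolev inequality, volume growth,
asymptotic volume ratio, metric measure spaces.}

\title[Volume growth without extremal functions]{Volume growth from Sobolev
inequalities without extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Krist\'aly gives a sharp lower bound for the asymptotic volume
ratio of a metric measure space that supports a Gagliardo--Nirenberg--Sobolev
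inequality. It assumes that the corresponding inequality on the half-line has
an extremal function with suitable regularity and decay. We give a short,
elementary proof which needs no extremal function: the inequality passes to the
rescaled distributions of the distance function, and these converge to a
multiple of the model measure. By averaging over scales, we also obtain a bound
for the upper limit of the volume ratio when the limit does not exist.
\end{abstract}

\maketitle

\section{Introduction and Main results}

The constant in a Sobolev inequality restricts how slowly the volume of balls
can grow. Ledoux \cite{Ledoux-99} showed that a complete $n$-manifold with
non-negative Ricci curvature which satisfies the Sobolev inequality with the
Euclidean constant is isometric to $\mathbb R^n$; see do Carmo and Xia
\cite{dCX} for a quantitative version. He later asked in \cite{Ledoux-00}
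whether this inequality forces balls to have at least Euclidean volume without
any curvature assumption. Carron \cite{Carron} proved the corresponding
statement at infinity, provided that the volume ratio of large balls has a
limit. Krist\'aly \cite[Theorem 1.1]{K} extended Carron's result to
Gagliardo--Nirenberg--Sobolev inequalities on arbitrary metric measure spaces.
The purpose of this note is to give a simpler proof of Krist\'aly's theorem.

Throughout the paper, $q,r>0$, $p,N>1$ and $\theta\in(0,1]$ satisfy the balance
condition
\begin{equation}\label{balance}
 \sigma:=\frac{\theta}{p}+\frac{1-\theta}{r}=\frac1q+\frac{\theta}{N}.
\end{equation}
If $\theta=1$, all factors involving $r$ are omitted. The model space is
$\Rp=[0,\infty)$ with the measure $\dd\m_N=N\omega_Nt^{N-1}\dd t$, where
$\omega_N=\pi^{N/2}/\Gamma(N/2+1)$. We abbreviate
$\|\cdot\|_s=\|\cdot\|_{L^s(\Rp,\m_N)}$ for $s>0$. Let $\Kopt\in(0,\infty]$ be
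the least constant ${\sf K}$ for which
\begin{equation}\label{GN-model}
 \|u\|_q\le {\sf K}\,\|u'\|_p^{\theta}\,\|u\|_r^{1-\theta}
\end{equation}
holds for all $u\in W^{1,p}_{\rm loc}(\Rp,\m_N)\cap L^q(\Rp,\m_N)$.

On a metric measure space $(X,{\sf d},\m)$ we consider the inequality
\begin{equation}\label{GN-X}
 \|u\|_{L^q(X,\m)}\le {\sf C}\,\|\nabla u\|_{L^p(X,\m)}^{\theta}\,
 \|u\|_{L^r(X,\m)}^{1-\theta},
 \quad \forall u\in W^{1,p}_{\rm loc}(X,\m)\cap L^q(X,\m);
\end{equation}
see \S\ref{sec-mms} for the definitions. We fix $x_0\in X$, write $B_{x_0}(R)$
for the open ball of radius $R$ around it, and set
$$
 v(R)=\frac{\m(B_{x_0}(R))}{\omega_NR^N},\quad R>0.
$$

\begin{theorem}\label{thm-main} {\rm (Unified volume growth)}
Let $(X,{\sf d},\m)$ be a metric measure space satisfying \eqref{GN-X} for some
${\sf C}>0$. If the limit $L=\lim_{R\to\infty}v(R)\in[0,\infty]$ exists, then
\begin{equation}\label{main-bound}
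 {\sf AVR}(X):=L\ge\left(\frac{\Kopt}{\sf C}\right)^{\frac N\theta}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{K} with its hypothesis (i) removed. That hypothesis
asks for a non-increasing $C^1$ extremal $u_0$ of \eqref{GN-model} such that
$|u_0'|^p$ is locally of bounded variation. If the support of $u_0$ is
unbounded, it also asks for $u_0''\ge0$ near infinity and for three decay
conditions.

These conditions come from the method of \cite{Carron,K}. There the extremal is
transplanted to $X$, and each term of \eqref{GN-X} is integrated by parts until
it is expressed through volumes of balls. This differentiates $|u_0'|^p$, and
the resulting boundary terms and tails have to be controlled. We instead keep a
compactly supported profile fixed and let the measure vary. The rescaled
distributions of ${\sf d}(x_0,\cdot)$ satisfy a Gagliardo--Nirenberg--Sobolev
inequality on $\Rp$ with the constant ${\sf C}$, and the existence of $L$ says
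that their distribution functions converge to that of $L\m_N$. This is enough to
pass to the limit. No integration by parts or change of variables formula for
$BV$ functions is needed, and there is no case distinction on the support of the
profile. We also rule out $L=0$. This is necessary because the last step, here
as in \cite[\S3]{K}, divides by a power of $L$; the case is not discussed there.

The ingredients have precedents. Rescaled functions of the distance are the
test functions in all the works above. On ${\sf CD}(0,N)$ spaces, Nobili and
Violo \cite[Theorem 4.6]{NV} treated the Sobolev inequality by a blow-down that
avoids the explicit extremals and uses measured Gromov--Hausdorff compactness.
Closest to our argument is that of Balogh, Krist\'aly and Tripaldi
\cite[\S3.2]{BKT} for the logarithmic Sobolev inequality on ${\sf CD}(0,N)$
spaces. They use compactly supported profiles and the push-forward of $\m$ by
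the distance, whose density they study through the Bishop--Gromov theorem. The
point of the present proof is that neither compactness of spaces nor any
regularity of the push-forward is required. Finally, the comparison of two
concentric balls by which we exclude $L=0$ is classical, see Akutagawa
\cite{Aka}, Carron \cite{Carron-96} and Saloff-Coste \cite[Theorem 3.1.5]{SC}.
It is usually iterated towards small radii, whereas we use it for large ones.

Our second result, which is not needed for the first, dispenses with the
existence of the limit. Let $\Kdec$ be the least constant in \eqref{GN-model}
when $u$ is restricted to non-increasing functions. Clearly $\Kdec=\Kopt$ if
there is a non-increasing extremal, in particular under hypothesis (i) of
\cite[Theorem 1.1]{K}.

\begin{theorem}\label{thm-limsup} {\rm (Volume growth without a limit)}
If a metric measure space $(X,{\sf d},\m)$ satisfies \eqref{GN-X} for some
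${\sf C}>0$, then
$$
 \limsup_{R\to\infty}v(R)\ge\left(\frac{\Kdec}{\sf C}\right)^{\frac N\theta}.
$$
\end{theorem}

For $\theta=1$, a weaker estimate appears in \cite[Remark 3.1(b)]{K}, where the
left-hand side is multiplied by a positive power of $\limsup v/\liminf v$.

Section \ref{sec-prel} contains the definitions and two standard facts about
the half-line, with proofs. Theorem \ref{thm-main} is proved in Section
\ref{sec-main} and Theorem \ref{thm-limsup} in Section \ref{sec-limsup}.
Section \ref{sec-final} comments on ${\sf CD}(0,N)$ spaces.

\section{Preliminaries}\label{sec-prel}

\subsection{Metric measure spaces \& $p$-Cheeger energy}\label{sec-mms}
Our conventions are those of \cite{K}. The metric space $(X,{\sf d})$ is
complete and separable, and $\m$ is a locally finite Borel measure with full
support. For a Lipschitz function $u$, put
$$
 {\rm lip}\,u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{{\sf d}(x,y)},
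$$
with the value $0$ at isolated points. The $p$-Cheeger energy
$\|\nabla u\|^p_{L^p(X,\m)}$ of $u\in L^p(X,\m)$ is the infimum of
$\liminf_k\int_X({\rm lip}\,u_k)^p\dd\m$ over all sequences of Lipschitz
functions converging to $u$ in $L^p(X,\m)$, see Cheeger \cite{Cheeger}. The
space $W^{1,p}(X,\m)$ consists of the functions of finite energy, and it is
contained in its localized version $W^{1,p}_{\rm loc}(X,\m)$.

We use only the following consequence of the definition, obtained by taking a
constant sequence. If balls have finite measure, then every Lipschitz function
$u$ with bounded support is admissible in \eqref{GN-X}, and
\begin{equation}\label{lip}
 \|\nabla u\|_{L^p(X,\m)}\le\|{\rm lip}\,u\|_{L^p(X,\m)}.
\end{equation}

\subsection{Convergence \& approximation on the half-line}
Functions in $C_c(\Rp)$ and $C^1_c(\Rp)$ vanish for large $t$, but need not
vanish at $0$. Functions in $W^{1,p}_{\rm loc}(\Rp,\m_N)$ are locally absolutely
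continuous on $(0,\infty)$.

\begin{proposition}\label{prop-conv}
Let $L\in[0,\infty)$, and let $\mu_R$ be locally finite Borel measures on $\Rp$
such that $\mu_R([0,t))\to L\m_N([0,t))$ as $R\to\infty$, for every $t>0$. Then
$\int g\,\dd\mu_R\to L\int g\,\dd\m_N$ for every $g\in C_c(\Rp)$.
\end{proposition}

\begin{proof}
The conclusion holds for linear combinations $h$ of the functions
${\bf 1}_{[0,t)}$. If $g$ vanishes on $[T,\infty)$ and $\varepsilon>0$, uniform
continuity gives such an $h$ with $|g-h|\le\varepsilon{\bf 1}_{[0,T)}$. Hence
$\limsup_{R\to\infty}|\int g\,\dd\mu_R-L\int g\,\dd\m_N|
\le2\varepsilon L\m_N([0,T))$.
\end{proof}

\begin{proposition}\label{prop-dens}
If \eqref{GN-model} holds on $C_c^1(\Rp)$ with a constant
${\sf K}\in(0,\infty)$, then $\Kopt\le{\sf K}$. If it holds for the
non-increasing functions in $C_c^1(\Rp)$, then $\Kdec\le{\sf K}$.
\end{proposition}

\begin{proof}
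Let $u\in W^{1,p}_{\rm loc}(\Rp,\m_N)\cap L^q(\Rp,\m_N)$. We may assume that
$u\ge0$ and $\|u'\|_p<\infty$. On $[1,\infty)$ the function $u$ is then
uniformly continuous and $u^q$ is integrable, so $u(t)\to0$ as $t\to\infty$.
Thus, for $\varepsilon>0$,
$$
 w_\varepsilon(t)=\big(u(t+\varepsilon)-\varepsilon\big)_+
$$
is absolutely continuous on $\Rp$, vanishes on some $[T,\infty)$, and has
derivative in $L^p(0,T)$. Take $g_k\in C_c((0,T))$ with
$g_k\to-w_\varepsilon'$ in $L^p(0,T)$. The functions
$f_k(t)=\int_t^\infty g_k$ belong to $C_c^1(\Rp)$, vanish on $[T,\infty)$ and
converge uniformly to $w_\varepsilon$. So \eqref{GN-model} passes from $f_k$ to
$w_\varepsilon$. Since the weight $t^{N-1}$ is increasing,
$$
 \|w_\varepsilon\|_q\le{\sf K}\|w_\varepsilon'\|_p^\theta
 \|w_\varepsilon\|_r^{1-\theta}\le{\sf K}\|u'\|_p^\theta\|u\|_r^{1-\theta}.
$$
Letting $\varepsilon\to0$, Fatou's lemma gives \eqref{GN-model} for $u$. If $u$
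is non-increasing, we can take $g_k\ge0$, and then $f_k$ is non-increasing too.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We may assume that $L<\infty$, so that all balls have finite positive measure.
Let $\rho={\sf d}(x_0,\cdot)$. For $R>0$, let $\mu_R$ be the push-forward of
$R^{-N}\m$ under the map $\rho/R:X\to\Rp$. In particular,
\begin{equation}\label{distribution}
 \mu_R([0,t))=R^{-N}\m(B_{x_0}(Rt))=v(Rt)\,\m_N([0,t)),\quad t>0.
\end{equation}

\smallskip
{\it \underline{Step 1: Transfer to the half-line}.}
Let $f\in C_c^1(\Rp)$. The function $u=f(\rho/R)$ is Lipschitz with bounded
support, and ${\rm lip}\,u\le R^{-1}|f'|(\rho/R)$ because $\rho$ is
$1$-Lipschitz. By the definition of $\mu_R$ and \eqref{lip},
$$
 \|u\|_{L^s(X,\m)}=R^{\frac Ns}\|f\|_{L^s(\mu_R)}\quad(s>0),\qquad
 \|\nabla u\|_{L^p(X,\m)}\le R^{\frac Np-1}\|f'\|_{L^p(\mu_R)}.
$$
Insert $u$ in \eqref{GN-X}. The powers of $R$ cancel by \eqref{balance}, and we
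obtain
\begin{equation}\label{GN-mu}
 \|f\|_{L^q(\mu_R)}\le{\sf C}\,\|f'\|_{L^p(\mu_R)}^\theta\,
 \|f\|_{L^r(\mu_R)}^{1-\theta},\quad\forall f\in C_c^1(\Rp),\ R>0.
\end{equation}

\smallskip
{\it \underline{Step 2: Positivity of $L$}.}
Apply \eqref{GN-mu} to one fixed $f$ which equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. This bounds $\mu_R([0,1))^{1/q}$ by a constant multiple of
$\mu_R([0,2))^{\sigma}$. By \eqref{distribution} and \eqref{balance}, there is
$c>0$ such that
\begin{equation}\label{two-balls}
 v(R)\le c\,v(2R)^{1+\delta},\quad\forall R>0,
 \qquad\text{where }\delta=\frac{q\theta}{N}>0.
\end{equation}
If $L=0$, then $c\,v(2R)^\delta\le1$ for all large $R$. For such $R$ we get
$0<v(R)\le v(2R)\le v(4R)\le\cdots$, which contradicts $v\to0$. Hence $L>0$.

\smallskip
{\it \underline{Step 3: Passage to the limit}.}
By \eqref{distribution}, Proposition \ref{prop-conv} applies to the measures
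$\mu_R$. Using it for $g=|f|^q$, $|f'|^p$ and $|f|^r$, we let $R\to\infty$ in
\eqref{GN-mu} and find
$$
 L^{\frac1q}\|f\|_q\le{\sf C}L^{\frac1q+\frac\theta N}\,
 \|f'\|_p^\theta\,\|f\|_r^{1-\theta},\quad\forall f\in C_c^1(\Rp).
$$
Dividing by $L^{1/q}$ and applying Proposition \ref{prop-dens}, we conclude that
$\Kopt\le{\sf C}L^{\theta/N}$. This is \eqref{main-bound}. \hfill$\square$

\section{Proof of Theorem \ref{thm-limsup}}\label{sec-limsup}

The measures $\mu_R$ may now fail to converge, so we use the standard device of
averaging them against $\dd R/R$. We may assume that
$\overline L=\limsup_{R\to\infty}v(R)$ is finite. Then balls have finite
measure, so \eqref{distribution}--\eqref{two-balls} remain valid, and $v$ is
bounded on $[t,\infty)$ for every $t>0$. By \eqref{two-balls},
$v(2R)\ge\min\{v(R),c^{-1/\delta}\}$. Since $v\ge2^{-N}v(1)$ on $[1,2]$,
induction gives
\begin{equation}\label{inf}
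 \inf_{R\ge1}v(R)>0.
\end{equation}
Fix $\Lambda>\overline L$ and a non-zero, non-increasing $f\in C_c^1(\Rp)$. Put
$a=\|f\|_q^q$.

\smallskip
{\it \underline{Step 1: A homogeneous inequality}.}
The non-empty sets $\{f^q>s\}$, $s>0$, are intervals of the form $[0,t)$,
contained in a fixed bounded interval. So the layer cake formula,
\eqref{distribution} and the reverse Fatou lemma give
$\limsup_{R\to\infty}\int f^q\dd\mu_R\le\overline La$. Choose $R_1\ge1$ such
that $\int f^q\dd\mu_R\le\Lambda a$ for $R\ge R_1$. Multiplying \eqref{GN-mu} by
this inequality raised to the power $\theta/N$, we see that
\begin{equation}\label{homog}
 \Big(\int f^q\dd\mu\Big)^{\sigma}\le{\sf C}(\Lambda a)^{\frac\theta N}
 \Big(\int|f'|^p\dd\mu\Big)^{\frac\theta p}
 \Big(\int f^r\dd\mu\Big)^{\frac{1-\theta}r}
\end{equation}
holds for $\mu=\mu_R$ whenever $R\ge R_1$.

\smallskip
{\it \underline{Step 2: Averaging over scales}.}
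For $S>R_1$, define
$$
 Z_S=\int_{R_1}^Sv(R)\frac{\dd R}R,\qquad
 \nu_S=\frac1{Z_S}\int_{R_1}^S\mu_R\,\frac{\dd R}R.
$$
Raise \eqref{homog} to the power $1/\sigma$ and integrate it against
$\dd R/(Z_SR)$. Since $\frac{\theta}{p\sigma}+\frac{1-\theta}{r\sigma}=1$,
H\"older's inequality shows that \eqref{homog} also holds for $\mu=\nu_S$.
Moreover, by \eqref{distribution}, for every fixed $t>0$,
$$
 \frac{\nu_S([0,t))}{\m_N([0,t))}
 =\frac1{Z_S}\int_{R_1t}^{St}v(R)\frac{\dd R}R\longrightarrow1
 \quad\text{as }S\to\infty.
$$
Indeed, the last integral differs from $Z_S$ by at most
$2|\log t|\sup_{R\ge\min\{t,1\}}v(R)$, while $Z_S\to\infty$ by \eqref{inf}.
Proposition \ref{prop-conv} now gives \eqref{homog} for $\mu=\m_N$. After
division by $a^{\theta/N}$, this reads
$$
 \|f\|_q\le{\sf C}\Lambda^{\frac\theta N}\|f'\|_p^\theta\|f\|_r^{1-\theta}.
$$
By Proposition \ref{prop-dens}, $\Kdec\le{\sf C}\Lambda^{\theta/N}$. Letting
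$\Lambda\searrow\overline L$ completes the proof. \hfill$\square$

\section{Final comments}\label{sec-final}

On a ${\sf CD}(0,N)$ space the function $v$ is non-increasing by the
Bishop--Gromov theorem, see Sturm \cite{Sturm}, so Theorem \ref{thm-main}
applies. Thus \eqref{GN-X} can hold on such a space only if ${\sf AVR}(X)>0$ and
$$
 {\sf C}\ge{\sf AVR}(X)^{-\frac\theta N}\Kopt.
$$
This recovers the optimality of the constants in
\cite[Theorems 1.2 and 1.3]{K}, again without extremal functions. The validity
of those inequalities and their equality cases are derived in \cite{K} from the
P\'olya--Szeg\H o inequality of Nobili and Violo \cite{NV-new}, and we do not
revisit them. Our results concern large balls only, and they do not answer
Ledoux's question for balls of a fixed radius.

\begin{thebibliography}{99}

\bibitem{Aka} K. Akutagawa, Yamabe metrics of positive scalar curvature and
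conformally flat manifolds. \textit{Differential Geom. Appl.} 4 (1994),
239--258.

\bibitem{BKT} Z. M. Balogh, A. Krist\'aly, F. Tripaldi, Sharp log-Sobolev
inequalities in ${\sf CD}(0,N)$ spaces with applications. \textit{J. Funct.
Anal.} 286 (2024); arXiv:2210.15774.

\bibitem{Carron-96} G. Carron, In\'egalit\'es isop\'erim\'etriques de
Faber--Krahn et cons\'equences. \textit{S\'emin. Congr.} 1, Soc. Math. France,
1996, 205--232.

\bibitem{Carron} G. Carron, In\'egalit\'e de Sobolev et volume asymptotique.
\textit{Ann. Fac. Sci. Toulouse Math.} (6) 21 (2012), 151--172.

\bibitem{Cheeger} J. Cheeger, Differentiability of Lipschitz functions on metric
measure spaces. \textit{Geom. Funct. Anal.} 9 (1999), 428--517.

\bibitem{dCX} M. P. do Carmo, C. Xia, Complete manifolds with non-negative Ricci
curvature and the Caffarelli--Kohn--Nirenberg inequalities. \textit{Compos.
Math.} 140 (2004), 818--826.

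\bibitem{K} A. Krist\'aly, Volume growths versus Sobolev inequalities.
arXiv:2501.16199.

\bibitem{Ledoux-99} M. Ledoux, On manifolds with non-negative Ricci curvature
and Sobolev inequalities. \textit{Comm. Anal. Geom.} 7 (1999), 347--353.

\bibitem{Ledoux-00} M. Ledoux, The geometry of Markov diffusion generators.
\textit{Ann. Fac. Sci. Toulouse Math.} (6) 9 (2000), 305--366.

\bibitem{NV} F. Nobili, I. Y. Violo, Rigidity and almost rigidity of Sobolev
inequalities on compact spaces with lower Ricci curvature bounds. \textit{Calc.
Var. Partial Differential Equations} 61 (2022); arXiv:2108.02135.

\bibitem{NV-new} F. Nobili, I. Y. Violo, Fine P\'olya--Szeg\H o rearrangement
inequalities in metric spaces and applications. arXiv:2409.14182.

\bibitem{SC} L. Saloff-Coste, \textit{Aspects of Sobolev-type inequalities.}
London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

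\bibitem{Sturm} K.-T. Sturm, On the geometry of metric measure spaces. II.
\textit{Acta Math.} 196 (2006), 133--177.

\end{thebibliography}

\end{document}
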